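\documentclass[10pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Wq}{W^{(q)}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}
\title[Markov processes killed by arbitrary additive functionals]{Scale functions for Markov processes with no positive jumps killed by arbitrary additive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a strong Markov process on the line with no positive jumps, killed by an arbitrary additive functional with values in $[0,\infty]$. We express its exit identities and resolvent through scale functions that solve a Volterra equation. This extends a theorem of Noba and P\'erez on spectrally negative L\'evy processes and finite co-natural functionals. No spatial homogeneity, local times or reference measure are assumed. The interval may be unbounded, and the functional may blow up at its end points. The non-negative solutions of the equation always form a single half-line, and an integral test decides whether the equation is homogeneous. The absence of positive jumps is necessary. We also obtain a formula for killing that depends on the running supremum.

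\noindent MSC 2020 Subject Classifications: 60J25, 60J55, 60J57, 60G51, 45D05.
\end{abstract}
\maketitle

\section{Introduction}
Exit problems are among the basic questions of fluctuation theory, and they underlie many computations in risk theory, queueing and branching models. For a spectrally negative L\'evy process they have a complete solution. The Laplace transforms of the exit times from an interval, and the resolvent up to those times, are written in terms of the scale functions $\Wq$; see \cite{KKR,K}.

These formulas keep their shape when the process is killed according to its position. Li and Palmowski \cite{LP} proved this for a locally bounded killing rate, and Li and Zhou \cite{LZ} for finite sums of local times. Noba and P\'erez \cite{NP} recently unified the two results. They take a finite additive functional that is co-natural, meaning that its jump at time $t$ is a function of $X_t$. They show that the new scale function solves
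\begin{equation}\label{NPeq}
w(x)=\Wq(x-c)+\int_{[c,x]}\Wq(x-y)\,w(y)\,\T(\nu)(dy),
\end{equation}
where $\nu$ is the Revuz measure of the functional and $\T$ is a correction of its atoms.

That theorem needs a L\'evy process, a finite co-natural functional, and a bounded interval. For the half-line $(-\infty,b)$, it needs $\nu$ to be a multiple of Lebesgue measure near $-\infty$. These hypotheses have been relaxed in special cases. For L\'evy processes and locally bounded rates obeying a growth condition, Vidmar \cite{V} derived a convolution equation on the whole line. He identified two regimes, not exhaustive, in which it is homogeneous and inhomogeneous respectively, and proved uniqueness in the second. Noba \cite{N1} defined scale functions for standard processes with no positive jumps that have a reference measure. In that setting Volterra equations are known for constant rates \cite{NY} and for absolutely continuous time changes \cite{N2}. Locally bounded rates are treated for level-dependent L\'evy processes in \cite{PSP}. Finally, Contreras and Rivero \cite{CR} allow a bounded rate that depends also on the supremum, and express the answer through the excursion measure.

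In this paper we remove all three hypotheses. The process is any strong Markov process with no positive jumps that can move upwards from every point. The functional $A$ is arbitrary. On every interval that the killed process can cross upwards, its scale function $u$ solves
\begin{equation}\label{introeq}
u(x)=\kappa h(x)+\int u(y)\,V(x,dy),\qquad \kappa\ge0 .
\end{equation}
Here $h$ is the scale function without killing, and $V$ is a first-moment kernel of $A$. Up to a factor, $(u,\kappa)$ is the only non-negative solution. Moreover $\kappa>0$ exactly when $\int h(y)V(x,dy)<\infty$. When this integral diverges, the analogue of \eqref{NPeq} has no finite non-negative solution, and the homogeneous equation takes its place. The downward exit and resolvent identities hold in both cases.

For co-natural functionals we prove that $V(x,dy)=W(x,y)\mu(dy)$, where $W$ is the two-parameter scale function of the process and $\mu$ is a Radon measure. For L\'evy processes this recovers \cite{NP}, extends it to measures that are not locally finite at the end points, and makes the dichotomy of \cite{V} exhaustive. We also evaluate the scale function of \cite{CR} by Volterra equations. Signed functionals, and the Markov additive processes of \cite{CKLP}, are not treated.

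The proof in \cite{NP} approximates $\nu$ by Poisson random measures. We argue directly. The expected amount of killing before the passage above a level satisfies a cocycle relation, and its limit as the starting point decreases is the kernel $V$. One form of the Feynman--Kac identity then gives \eqref{introeq}, and the other gives uniqueness. These identities, and the Stieltjes logarithm that we use to handle jumps, are classical; see \cite{FP,GJ,S}. The existence of some function $u$ giving a ratio formula is also well known \cite{N1,V}. The contribution is its characterization.

Section \ref{s2} describes the processes and their scale functions. Section \ref{s3} introduces the functionals and the kernel $V$. The results are stated in Section \ref{s4}. Section \ref{s5} collects the Feynman--Kac identities and studies the Volterra equation, and Section \ref{s6} contains the main proofs. The statements of Section \ref{s3} are proved in the appendix.

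\section{Preliminaries}\label{s2}
\subsection{Markov processes with no positive jumps}
Let $E\subset\R$ be an interval with no largest point. Let $X=(\Omega,\mathcal F,\mathcal F_t,X_t,\theta_t,\p_x)$ be a strong Markov process on $E$, with the usual augmented natural filtration and $\p_x(X_0=x)=1$. It may be sent to a cemetery $\partial$, and its paths are c\`adl\`ag before death. Put
\[
\tau_b=\inf\{t\ge0:X_t\ge b\},\qquad \sigma_c=\inf\{t\ge0:X_t\le c\},
\]
where inequalities involving $\partial$ are false and $\inf\emptyset=\infty$. We assume:
\begin{itemize}
\item[(H1)] almost surely, $X_t\le X_{t-}$ at all times $t>0$ before death;
\item[(H2)] $\p_x(\tau_b<\infty)>0$ for all $x<b$ in $E$.
\end{itemize}
Without (H2), no ratio formula with a positive scale function can hold.

By (H1), a process started at $x\le b$ satisfies $X_{\tau_b}=b$ on $\{\tau_b<\infty\}$. Paths are also lower semicontinuous, so they attain their infimum on compact time intervals before death. Finally,
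\begin{equation}\label{reg}
\tau_b\downarrow0\quad\text{as }b\downarrow x,\qquad\p_x\text{-a.s.}
\end{equation}
Indeed, $\rho=\inf\{t:X_t>x\}$ is finite with positive probability. On that event $X_\rho=x$ and $\rho\circ\theta_\rho=0$, so the strong Markov property gives $\p_x(\rho=0)=1$. In particular, $\tau_b$ coincides a.s.\ with the first passage time strictly above $b$.

\subsection{Scale functions}
We fix $q\ge0$ throughout and omit it from most of the notation. For $y\in E$, the strong Markov property gives a function $W(\cdot,y)$ such that
\begin{equation}\label{W}
\E_x\big[e^{-q\tau_b};\tau_b<\sigma_y\big]=\frac{W(x,y)}{W(b,y)},\qquad y<x\le b .
\end{equation}
The left side is positive, by Proposition \ref{local} below with $A=0$. We normalize $W$ by fixing the value $W(y^*,y)$ to be a positive constant, where $y\mapsto y^*\in E$ is continuous and $y^*>y$. We set $W(y,y)=W(y+,y)$, and $W(x,y)=0$ for $x<y$. The left side of \eqref{W} is Borel in $(x,b)$ and right-continuous in $y$, so $W$ is jointly Borel.

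Suppose now that $X$ is a spectrally negative L\'evy process, not the negative of a subordinator. Let $\psi$ be its Laplace exponent and $\Phi(q)$ the largest root of $\psi=q$. We use the following facts from \cite{KKR,K}.
\begin{itemize}
\item One can take $W(x,y)=\Wq(x-y)$, where $\Wq$ is increasing and locally absolutely continuous on $[0,\infty)$, with Laplace transform $1/(\psi-q)$.
\item $\Wq(0)=1/\mathbf d$ if $X$ has bounded variation and drift $\mathbf d$, and $\Wq(0)=0$ otherwise.
\item $\E_x[e^{-q\tau_b};\tau_b<\infty]=e^{-\Phi(q)(b-x)}$ for $x\le b$, and $e^{-\Phi(q)x}\Wq(x)\uparrow1/\psi'(\Phi(q)+)$ as $x\to\infty$.
\item The $q$-resolvent of $X$ killed on leaving $(c,b)$ has density
\begin{equation}\label{classical}
\frac{\Wq(x-c)}{\Wq(b-c)}\Wq(b-y)-\Wq(x-y).
\end{equation}
\end{itemize}

\section{Additive functionals and their kernels}\label{s3}
An \emph{additive functional} is an adapted process $A$ with values in $[0,\infty]$ with the following properties, on a shift-invariant event of full measure under every $\p_x$. The map $t\mapsto A_t$ is non-decreasing and right-continuous, and
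\[
A_{t+s}=A_t+A_s\circ\theta_t,\qquad s,t\ge0 .
\]
Equivalently, $e^{-A}$ is a perfect right-continuous multiplicative functional with values in $[0,1]$. Nothing is assumed about finiteness or about the jumps. Note that $A_0\in\{0,\infty\}$.

Let $I\subset E$ be an interval with no largest point, and with end points $-\infty\le\ell<r\le\infty$. It may contain $\ell$. Put $\zeta=\inf\{t\ge0:X_t\notin I\}$ and
\[
\phi(x,b)=\E_x\big[e^{-q\tau_b-A_{\tau_b}};\tau_b<\zeta\big],\qquad x\le b\text{ in }I .
\]
The strong Markov property gives $\phi(x,b)=\phi(x,y)\phi(y,b)$ for $x\le y\le b$. We call $I$ \emph{admissible} if $\phi(x,b)>0$ for all $x<b$ in $I$. This is necessary for a ratio formula. It holds for $I=E$ when $A$ is finite, and Proposition \ref{cells} reduces every functional to admissible intervals.

From now on $I$ is admissible. Then $\phi(x,x)=1$, so $A_0=0$ and $\zeta>0$ a.s.\ from every point of $I$. There are positive non-decreasing functions $h$ and $u_A$ on $I$, each unique up to a factor, such that
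\begin{equation}\label{hu}
\E_x\big[e^{-q\tau_b};\tau_b<\zeta\big]=\frac{h(x)}{h(b)},\qquad \phi(x,b)=\frac{u_A(x)}{u_A(b)} .
\end{equation}
If $I=(c,r)$ with $c\in E$, then $h=W(\cdot,c)$. Our aim is to compute $u_A$. For $b\in I$ let
\[
D_b=\{t:0<t\le\tau_b,\ t<\zeta\}.
\]

\begin{proposition}\label{struct}
Let $x\le b$ in $I$. Then $\p_x$-a.s.\ there is a measure $A(dt)$ on $D_b$ with $A((s,t])=A_{t-s}\circ\theta_s$ whenever $0\le s<t\in D_b$. On each such interval it is finite, apart from finitely many atoms of infinite mass. Let $K(dt)$ be obtained from $A(dt)$ by replacing each atom of mass $p$ by one of mass $1-e^{-p}$. Then $K$ is adapted, commutes with the shifts, and satisfies
\[
\E_x\int_{D_b}1_{\{X_t\ge a\}}K(dt)<\infty,\qquad a\in I .
\]
\end{proposition}

For $x\le b$ in $I$ define
\[
G_b(x,B)=\E_x\int_{D_b}e^{-qt}1_B(X_t)K(dt).
\]
The strong Markov property at $\tau_x$ gives the cocycle relation
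\begin{equation}\label{cocycle}
G_b(z,\cdot)=G_x(z,\cdot)+\frac{h(z)}{h(x)}G_b(x,\cdot),\qquad z\le x\le b .
\end{equation}
Hence $G_x(z,\cdot)/h(z)$ increases as $z$ decreases. We define the \emph{kernel of $A$} by
\begin{equation}\label{V}
V(x,\cdot)=h(x)\lim_{z\downarrow\ell}\frac{G_x(z,\cdot)}{h(z)},
\end{equation}
where the limit means the value at $z=\ell$ if $\ell\in I$. We write $Vf(x)=\int f(y)V(x,dy)$, and likewise for other kernels.

The measure $V(x,\cdot)$ is carried by $I\cap(-\infty,x]$. Letting $z\downarrow\ell$ in \eqref{cocycle} gives
\begin{equation}\label{key}
\frac{h(x)}{h(b)}V(b,\cdot)=V(x,\cdot)+G_b(x,\cdot),\qquad x\le b .
\end{equation}
So $V(x,B)/h(x)$ is non-decreasing in $x$, and in particular Borel. Also
\begin{equation}\label{attain}
V(x,B)=\frac{h(x)}{h(z)}G_x(z,B)\quad\text{if }z\le x\text{, and either }B\subset(z,r)\text{ or }z=\ell\in I .
\end{equation}
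Thus $V(x,\cdot)$ is finite on $[a,x]$ for every $a\in I$. The next result shows that the kernel does not depend on the lower barrier.

\begin{proposition}\label{local}
For $c\in I$ the interval $(c,r)$ is admissible, and its kernel is the restriction of $V$ to $(c,r)$.
\end{proposition}

We say that $A$ is \emph{co-natural} if a.s.\ $A(\{t\})=f_A(X_t)$ on each $D_b$, for some Borel function $f_A:I\to[0,\infty]$.

\begin{proposition}\label{factor}
If $A$ is co-natural, there is a unique Radon measure $\mu$ on $(\ell,r)$ such that
\[
V(x,dy)=W(x,y)\,\mu(dy)\quad\text{on }(\ell,r),\qquad x\in(\ell,r).
\]
\end{proposition}

The measure $\mu$ plays the role of the Revuz measure. For the functional $A_t=t$ we write $U$ for the kernel and $m$ for this measure. By Proposition \ref{local}, $m$ does not depend on $I$.

\section{Main results}\label{s4}
In the following three theorems, $X$ satisfies (H1) and (H2), $A$ is any additive functional, and $I$ is an admissible interval. We begin with the upward exit.

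\begin{theorem}\label{up}
Consider the equation
\begin{equation}\label{volterra}
u(x)=\kappa h(x)+\int_I u(y)\,V(x,dy),\qquad x\in I,
\end{equation}
for a pair $(u,\kappa)$, where $u:I\to[0,\infty)$ is Borel and $\kappa\ge0$.

(i) Its solutions are the non-negative multiples of a single pair $(u_A,\kappa_A)$, and
\[
\E_x\big[e^{-q\tau_b-A_{\tau_b}};\tau_b<\zeta\big]=\frac{u_A(x)}{u_A(b)},\qquad x\le b\text{ in }I .
\]

(ii) If $Vh(x)<\infty$ for some $x>\ell$, then $\kappa_A>0$ and $u_A=\kappa_A\sum_{n\ge0}V^nh$. Otherwise $\kappa_A=0$.

(iii) For $c\in I$ the equation
\begin{equation}\label{WA}
W_A(x,c)=W(x,c)+\int_{(c,x]}W_A(y,c)\,V(x,dy),\qquad c<x<r,
\end{equation}
has a unique finite non-negative Borel solution, and
\[
\E_x\big[e^{-q\tau_b-A_{\tau_b}};\tau_b<\sigma_c\big]=\frac{W_A(x,c)}{W_A(b,c)},\qquad c<x\le b<r .
\]
\end{theorem}

We set $W_A(x,c)=0$ for $x\le c$. If $\ell\notin I$, monotone convergence gives $u_A(x)/u_A(b)=\lim_{c\downarrow\ell}W_A(x,c)/W_A(b,c)$. This provides a way to compute $u_A$ when $\kappa_A=0$.

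We turn to the downward exit. Let $\xi\ge0$ be a bounded random variable with $\xi\circ\theta_t=\xi$ for $t<\zeta$. An example is $\xi=g(X_{\zeta-},X_\zeta)1_{\{\zeta<\infty\}}$. Put
\[
v_b(x)=\E_x\big[e^{-q\zeta}\xi;\zeta\le\tau_b\big],
\]
with $e^{-q\zeta}=1$ if $q=0$. These functions satisfy the cocycle relation \eqref{cocycle}. Hence there is a Borel function $Z$ on $I$ with
\begin{equation}\label{Z}
v_b(x)=Z(x)-\frac{h(x)}{h(b)}Z(b),\qquad x\le b .
\end{equation}
For instance, fix $a\in I$ and take $Z(x)=v_a(x)$ for $x\le a$ and $Z(x)=-h(x)v_x(a)/h(a)$ for $x>a$. Any function satisfying \eqref{Z} is bounded on each $I\cap(-\infty,b]$. Let $V_A=\sum_{n\ge1}V^n$.

\begin{theorem}\label{down}
Fix $a\in I$. For $x\in I$, the measure $V_A(x,\cdot)$ is finite on compact subsets of $I$, and the difference in brackets below extends to a finite signed measure on $I$. Define
\begin{equation}\label{ZA}
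Z_A(x)=Z(x)+\int_I Z(y)\Big[V_A(x,dy)-\frac{u_A(x)}{u_A(a)}V_A(a,dy)\Big].
\end{equation}
Then
\begin{equation}\label{downid}
\E_x\big[e^{-q\zeta-A_{\zeta-}}\xi;\zeta\le\tau_b\big]=Z_A(x)-\frac{u_A(x)}{u_A(b)}Z_A(b),\qquad x\le b\text{ in }I .
\end{equation}
Suppose that $V_A(x,I)<\infty$ for all $x$; this holds if $\ell$ and $I$ lie in a common admissible interval. Then \eqref{downid} also holds with $Z_A=Z+V_AZ$, which is the unique Borel solution of $Z_A=Z+VZ_A$ with $V|Z_A|<\infty$.
\end{theorem}

To include a jump of $A$ at time $\zeta<\infty$, multiply $\xi$ by $\lim_{t\uparrow\zeta}\exp(-A_{\zeta-t}\circ\theta_t)$. The left side of \eqref{downid} then contains $A_\zeta$ in place of $A_{\zeta-}$.

\begin{theorem}\label{res}
Let $x\le b$ in $I$, and let $f\ge0$ be Borel and vanish outside $(\ell,r)$. Then
\[
\E_x\int_0^{\tau_b\wedge\zeta}e^{-qt-A_t}f(X_t)\,dt=\int_{(\ell,b)}f(y)\Big(\frac{u_A(x)}{u_A(b)}W_A(b,y)-W_A(x,y)\Big)m(dy).
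\]
If $\ell\in I$, the corresponding mass at $\ell$ is $\frac{u_A(x)}{u_A(b)}U_A(b,\{\ell\})-U_A(x,\{\ell\})$, where $U_A=U+V_AU$.
\end{theorem}

Hypothesis (H1) cannot be weakened, as the following elementary converse shows.

\begin{proposition}\label{nec}
Drop (H1). Suppose that for some $q>0$ there is a positive function $h$ with $\E_x[e^{-q\tau_b}]=h(x)/h(b)$ for all $x\le b$ in $E$. Then (H1) holds.
\end{proposition}

\subsection{Functionals with interior singularities}
Let $A$ be any additive functional. Call $x<b$ in $E$ \emph{linked} if $\E_x[e^{-A_{\tau_b}};\tau_b<\infty]>0$. By multiplicativity this relation partitions $E$ into intervals, which we call \emph{cells}.

\begin{proposition}\label{cells}
(i) If $\{x\}$ is a cell, then $A_0=\infty$ $\p_x$-a.s. Every other cell has no largest point and is admissible.

(ii) Let $x$ lie in such a cell $J$, and let $c<x\le b$. Then $\E_x[e^{-q\tau_b-A_{\tau_b}};\tau_b<\sigma_c]$ vanishes if $b\notin J$. Otherwise it is given by Theorem \ref{up}(i) for $I=J\cap(c,\infty)$.

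(iii) Suppose that $X$ is quasi-left-continuous before death. Then a.s., for every $t$ before death with $A_t<\infty$, the path on $[0,t]$ visits finitely many cells, in decreasing order.
\end{proposition}

Thus the upward exit problem is solved for every additive functional.

\begin{remark}
For the other two identities on an interval $(c,b)$ that meets several cells, we obtain a series rather than a single closed formula. Assume quasi-left-continuity. For $x$ in $I=J\cap(c,b)$, let $R(x,\cdot)$ be the resolvent of the killed process up to its exit from $I$. Let $Q(x,\cdot)$ be the discounted law of its position when it exits below $I$. Both are limits of the formulas in Theorems \ref{res} and \ref{down} as the upper level increases to $\sup I$. Set both to zero on one-point cells. By (iii) and the strong Markov property, the resolvent on $(c,b)$ is $\sum_{n\ge0}(Q1_{(c,b)})^nR$, and the downward exit law is $\sum_{n\ge0}(Q1_{(c,b)})^nQ1_{(-\infty,c]}$.
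\end{remark}

\subsection{L\'evy processes and one-sided problems}
Let $X$ be a spectrally negative L\'evy process. Let $L^y$ be its local times, normalized as occupation densities. In the bounded variation case, $\mathbf dL^y_t$ is the number of visits to $y$ during $(0,t]$. Following \cite{NP}, let $\T(\nu)=\nu$ in the unbounded variation case. Otherwise let $\T(\nu)$ be obtained by replacing each atom $p$ of $\nu$ by $\mathbf d(1-e^{-p/\mathbf d})$.

\begin{corollary}\label{levy}
Let $-\infty\le c<r\le\infty$ and $I=(c,r)$. Let $\nu$ be a Radon measure on $I$, with no condition at $c$ or $r$, and let $A$ be the right-continuous version of $\int L^y_t\,\nu(dy)$. Then $I$ is admissible, $m$ is Lebesgue measure, and
\[
V(x,dy)=\Wq(x-y)\,\T(\nu)(dy),\qquad h(x)=\begin{cases}\Wq(x-c),&c>-\infty,\\ e^{\Phi(q)x},&c=-\infty.\end{cases}
\]
Moreover, the following hold for any $a\in I$.

(i) $\kappa_A>0$ if and only if $\int_{(c,a]}\gamma\,d\nu<\infty$, where
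\[
\gamma(y)=\begin{cases}\Wq(y-c),&c>-\infty,\\ 1,&c=-\infty,\ \psi'(\Phi(q)+)>0,\\ W^{(0)}(-y),&c=-\infty,\ \psi'(\Phi(q)+)=0.\end{cases}
\]

(ii) If $r<\infty$, then $\E_x[e^{-q\tau_r-A_{\tau_r-}};\tau_r<\sigma_c]=u_A(x)/u_A(r-)$ for $x\in I$. This is positive if and only if $\int_{[a,r)}\Wq(r-y)\,\nu(dy)<\infty$.
\end{corollary}

\begin{remark}
When $\nu$ is Radon on $\R$, we recover Theorems 4.1--4.3 of \cite{NP}. There the integrals run over $[c,x]$. An atom at $c$ multiplies $W_A(\cdot,c)$ by a constant and adds a multiple of it to $Z_A$, and neither change affects the identities. The case $c=-\infty$ removes the assumption on the left tail of $\nu$ in \cite[Proposition 4.2]{NP}. Tests like (ii) are known for integral functionals of one-sided L\'evy processes \cite{LiZ} and of diffusions \cite{MU}.
\end{remark}

\begin{remark}
Take $\psi(\theta)=\theta^\alpha$ with $1<\alpha\le2$, $q=0$, $I=(0,\infty)$ and $\nu(dy)=\lambda y^{-\alpha}dy$ with $\lambda>0$. Then $W^{(0)}(x)=x^{\alpha-1}/\Gamma(\alpha)$, the integral in (i) diverges, and \eqref{NPeq} has no finite non-negative solution. The homogeneous equation is solved by $u_A(x)=x^\beta$, where $\beta>\alpha-1$ satisfies $\Gamma(\beta+1)=\lambda\Gamma(\beta+1-\alpha)$.
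\end{remark}

\subsection{Killing that depends on the supremum}
We return to a general process $X$ and put $S_t=\sup_{s\le t}X_s$. Let $A$ be finite and continuous, let $I$ be admissible, and let $f:\R^2\to[0,\infty)$ be bounded and Borel. For $s\in I$, let $u_s$ be a non-zero solution of \eqref{volterra} with the kernel $f(s,y)V(x,dy)$.

\begin{theorem}\label{sup}
There is a measure $N$ on $(\ell,r)\times I$ such that
\[
N((x,b]\times B)=\frac{V(b,B)}{h(b)}-\frac{V(x,B)}{h(x)}
\]
for $x\le b$ in $I$ and compact $B\subset I$. The measure
\[
\Lambda(ds)=h(s)\int_{y\in I}f(s,y)\frac{u_s(y)}{u_s(s)}N(ds,dy)
\]
is finite on each $(x,b]$. With $\Lambda^d$ denoting its diffuse part,
\[
\E_x\Big[e^{-q\tau_b-\int_0^{\tau_b}f(S_t,X_t)dA_t};\tau_b<\zeta\Big]=\frac{h(x)}{h(b)}\,e^{-\Lambda^d((x,b])}\prod_{x<s\le b}\big(1-\Lambda(\{s\})\big).
\]
In particular, let $X$ be a spectrally negative L\'evy process, $A_t=t$ and $I=(c,\infty)$ with $c$ finite. Normalize $u_s$ by $\kappa=1$. Then this expectation equals
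\begin{equation}\label{CRform}
\exp\bigg\{-\int_x^b\bigg(\Wq(0)f(s,s)+\frac{W^{(q)\prime}(s-c)+\int_c^sW^{(q)\prime}(s-y)f(s,y)u_s(y)\,dy}{u_s(s)}\bigg)ds\bigg\}.
\end{equation}
\end{theorem}

Formula \eqref{CRform} evaluates the ratio of scale functions in \cite[Theorem 1]{CR}, and it also covers the bounded variation case.

\section{Some preliminary results}\label{s5}
In this section $I$ is admissible and $u=u_A$ is the function defined by \eqref{hu}.

\subsection{Feynman--Kac identities}
Let $R_b$ be defined as $G_b$, with $dt$ in place of $K(dt)$. Let $\tG_b$ and $\widetilde R_b$ be defined as $G_b$ and $R_b$, with $e^{-qt-A_{t-}}$ in place of $e^{-qt}$. These two kernels satisfy \eqref{cocycle} with $u$ in place of $h$. So \eqref{V}, with $u$ in place of $h$, defines kernels $\widetilde V$ and $\widetilde U$. They satisfy the analogues of \eqref{key} and \eqref{attain}, and they are finite on compact subsets of $I$. Let $\tilde v_b(x)$ denote the left side of \eqref{downid}.

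\begin{lemma}\label{FK}
Let $b\in I$ and let $f\ge0$ be Borel. On $I\cap(-\infty,b]$ we have $\tG_b1\le1$ and
\begin{align}
G_bu&=\frac{u(b)}{h(b)}h-u,\label{a}\\
\tG_bh&=h-\frac{h(b)}{u(b)}u,\label{b}\\
G_bf&=\tG_bf+\tG_bG_bf,\label{c}\\
\Gamma_bf&=\widetilde\Gamma_bf+G_b\widetilde\Gamma_bf\qquad(\Gamma=G\text{ or }R),\label{d}\\
v_b&=\tilde v_b+\tG_bv_b.\label{e}
\end{align}
\end{lemma}
\begin{proof}
For $t\in D_b$, the chain rule for Stieltjes integrals gives
\begin{equation}\label{duhamel}
1-e^{-A_t}=\int_{(0,t]}e^{-A_{s-}}K(ds)=\int_{(0,t]}e^{-A((s,t])}K(ds).
\end{equation}
This remains true when $A$ has infinite atoms, where $K$ has mass one. To see it, split the first integral at the first such atom and the second integral at the last. The same identities hold with the open intervals $(0,t)$ and $(s,t)$. The first one shows that $\tG_b1\le1$.

We use the strong Markov property in an integrated form. Let $H\ge0$ be optional, and let $Y\ge0$ be such that $Y\circ\theta_s$ is jointly measurable. Then
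\begin{equation}\label{proj}
\E_x\int_{D_b}H_s\,Y\circ\theta_s\,K(ds)=\E_x\int_{D_b}H_s\,\E_{X_s}[Y]\,K(ds).
\end{equation}
Indeed, changing time by the inverse of $K$ turns $K$ into Lebesgue measure, and each value of the inverse is a stopping time.

Take $t=\tau_b$ in \eqref{duhamel}, multiply by $e^{-q\tau_b}1_{\{\tau_b<\zeta\}}$ and apply \eqref{proj}. The second integral gives \eqref{a} and the first gives \eqref{b}. Next, multiply the versions on $(0,t)$ by $e^{-qt}f(X_t)$, integrate in $t$ over $D_b$, and use Fubini's theorem and \eqref{proj}. The first gives \eqref{c} and the second gives \eqref{d}.

Finally, on $\{\zeta\le\tau_b\}$ we have $D_b=(0,\zeta)$. Let $t\uparrow\zeta$ in the first identity of \eqref{duhamel}, and multiply by $Y=e^{-q\zeta}\xi1_{\{\zeta\le\tau_b\}}$. Since $Y=e^{-qs}Y\circ\theta_s$ for $s\in D_b$, this gives \eqref{e}.
\end{proof}

\subsection{Solutions of the Volterra equation}
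\begin{lemma}\label{uniq}
Let $w:I\to\R$ be Borel with $V|w|<\infty$. If $w=\kappa h+Vw$ for some $\kappa\in\R$, then $w$ is a multiple of $u$.
\end{lemma}
\begin{proof}
Fix $b\in I$ and work on $I\cap(-\infty,b]$. By \eqref{key}, $G_b|w|$ is finite and
\[
G_bw=\frac{Vw(b)}{h(b)}h-Vw=\frac{w(b)}{h(b)}h-w .
\]
Apply \eqref{c} to the positive and negative parts of $w$, and then use \eqref{b}:
\[
G_bw=\tG_b(w+G_bw)=\frac{w(b)}{h(b)}\tG_bh=\frac{w(b)}{h(b)}h-\frac{w(b)}{u(b)}u .
\]
Comparing the two displays gives $w=w(b)u/u(b)$.
\end{proof}

\begin{lemma}\label{neumann}
We have $\widetilde V=V_A$ and $\widetilde U=U+V_AU$.
\end{lemma}
\begin{proof}
Let $(\Gamma,\Theta)$ be $(G,V)$ or $(R,U)$. Let $f\ge0$ be bounded and Borel. If $\ell\in I$, take $z=\ell$. Otherwise assume that $f$ vanishes on $(\ell,z]$ for some $z\in I$. Put $w=\widetilde\Theta f$. This function is finite and non-decreasing, and it vanishes at and below $z$. Hence $Vw<\infty$ and $Vw(z)=0$.

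Fix $x\ge z$. The analogue of \eqref{key} gives $\widetilde\Gamma_xf=w(x)u/u(x)-w$ on $I\cap(-\infty,x]$. Evaluate \eqref{d} at $z$, with $b=x$, and use \eqref{attain}, \eqref{a} and \eqref{key}:
\[
\frac{h(z)}{h(x)}\Theta f(x)=\frac{u(z)}{u(x)}w(x)+\frac{w(x)}{u(x)}\Big(\frac{u(x)}{h(x)}h(z)-u(z)\Big)-\frac{h(z)}{h(x)}Vw(x).
\]
This simplifies to $w=\Theta f+Vw$, which also holds trivially below $z$.

The series $w_0=\sum_{n\ge0}V^n\Theta f$ is the smallest non-negative solution of this equation. So $w-w_0\ge0$ solves the homogeneous equation and vanishes at $z$. By Lemma \ref{uniq}, $w=w_0$. Such functions $f$ determine the kernels.
\end{proof}

\section{Proof of the main results}\label{s6}
\subsection{Proof of Theorem \ref{up}}
(i) Let $u$ be defined by \eqref{hu}. For $z\le x$, identity \eqref{a} reads
\[
\frac{u(x)}{h(x)}=\frac{u(z)}{h(z)}+\frac{G_xu(z)}{h(z)} .
\]
So $u/h$ is non-decreasing. Let $z\downarrow\ell$, or take $z=\ell$ if $\ell\in I$. Monotone convergence gives \eqref{volterra} with $\kappa_A=\inf_Iu/h$. By Lemma \ref{uniq}, any other solution $(w,\kappa)$ has $w=Cu$, and then $\kappa=C\kappa_A$.

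(ii) If $\kappa_A>0$, then $u\ge\kappa_Ah$, so $Vh\le u/\kappa_A<\infty$ on $I$. Conversely, suppose that $Vh(x)<\infty$ for some $x>\ell$. If $\ell\in I$, then $\kappa_A=u(\ell)/h(\ell)>0$. If $\ell\notin I$, then \eqref{key} gives
\[
\frac{Vh(y)}{h(y)}\le\frac1{h(x)}\int_{(\ell,y]}h(z)V(x,dz)\longrightarrow0\qquad\text{as }y\downarrow\ell .
\]
Since $u/h$ is non-decreasing, $Vu(y)\le u(y)Vh(y)/h(y)<u(y)$ for $y$ near $\ell$. Thus $\kappa_Ah(y)=u(y)-Vu(y)>0$.

When $\kappa_A>0$, the series $\kappa_A\sum_nV^nh$ is bounded by $u$ and solves \eqref{volterra} with the same constant. By (i) it equals $u$.

(iii) By Proposition \ref{local}, parts (i) and (ii) apply to $(c,r)$ with $h=W(\cdot,c)$ and the restriction of $V$. The integral in (ii) is at most $W(x,c)V(x,(c,x])<\infty$. So we may normalize the solution by $\kappa=1$. \qed

\subsection{Proof of Theorem \ref{down}}
By Lemma \ref{neumann} and the analogue of \eqref{key},
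\begin{equation}\label{tGV}
\tG_b(x,\cdot)=\frac{u(x)}{u(b)}V_A(b,\cdot)-V_A(x,\cdot)
\end{equation}
on compact subsets of $I$, where all terms are finite. Let $M_x$ be the bracket in \eqref{ZA}. Then $M_x=-\tG_a(x,\cdot)$ for $x\le a$, and $M_x=\frac{u(x)}{u(a)}\tG_x(a,\cdot)$ for $x\ge a$. These measures are finite, and they are carried by a set on which $Z$ is bounded. So $Z_A$ is well defined.

Insert \eqref{Z} into \eqref{e} and use \eqref{b}. We obtain
\[
\tilde v_b(x)=Z(x)-\frac{u(x)}{u(b)}Z(b)-\tG_bZ(x).
\]
By \eqref{tGV}, $M_x-\frac{u(x)}{u(b)}M_b=-\tG_b(x,\cdot)$. This proves \eqref{downid}.

Suppose that $V_A(x,I)<\infty$ for all $x$. Then $Z+V_AZ$ differs from \eqref{ZA} by a multiple of $u$, which cancels in \eqref{downid}. It solves the stated equation because $V_A=V+VV_A$. By Lemma \ref{uniq}, the difference of two solutions is $Cu$ with $C\kappa_A=0$. Here $\kappa_A>0$, since $Vh(x)\le h(x)V(x,I)<\infty$. So the solution is unique.

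It remains to check the sufficient condition. If $\ell\in I$, then $V_A(x,\cdot)$ is finite on the compact set $[\ell,x]$. If $I=(\ell,r)$ and $\ell$ lie in a larger admissible interval, Proposition \ref{local} shows that $V_A$ is the restriction of the corresponding kernel for that interval. The latter is finite on $[\ell,x]$. \qed

\subsection{Proof of Theorem \ref{res}}
We have $A_t=A_{t-}$ for almost every $t$, so the expectation equals $\widetilde R_bf(x)$. By Lemma \ref{neumann} and the analogue of \eqref{key},
\[
\widetilde R_b(x,\cdot)=\frac{u(x)}{u(b)}U_A(b,\cdot)-U_A(x,\cdot)
\]
on compact subsets of $I$. This gives the mass at $\ell$.

The measure $U(x,\cdot)$ has no atom at $x$, since $X<x$ before $\tau_x$. So Proposition \ref{factor} gives $U(x,dy)=1_{\{x>y\}}W(x,y)m(dy)$ on $(\ell,r)$. By Theorem \ref{up}(ii), $W_A(\cdot,y)$ is the result of applying $\sum_{n\ge0}V^n$ to $1_{\{\cdot>y\}}W(\cdot,y)$. Fubini's theorem now gives $U_A(x,dy)=W_A(x,y)m(dy)$ on $(\ell,r)$. \qed

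\subsection{Proof of Proposition \ref{nec}}
Since $q>0$ and $\tau_b>0$ $\p_x$-a.s.\ for $x<b$, the function $h$ is strictly increasing. Let $x<y<b$. The strong Markov property at $\tau_y$ gives $h(x)=\E_x[e^{-q\tau_y}h(X_{\tau_y}\wedge b)]$. We also have $h(x)=\E_x[e^{-q\tau_y}]h(y)$. Hence $X_{\tau_y}=y$ a.s.\ on $\{\tau_y<\infty\}$.

By the Markov property, the same holds a.s.\ for the path shifted by any rational time $t$, and for every rational $y>X_t$. A positive jump at time $s$ would contradict this, for a rational $y\in(X_{s-},X_s)$ and a rational $t<s$ close to $s$. \qed

\subsection{Proof of Proposition \ref{cells}}
(i) By Blumenthal's law, $A_0$ is $\p_x$-a.s.\ equal to $0$, or a.s.\ equal to $\infty$. In the first case, \eqref{reg} and right-continuity show that $x$ is linked to all points slightly above it. In the second case, multiplicativity shows that $x$ is linked to no point. This proves the claims on one-point cells and on largest points.

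Let $x<b$ lie in a cell $J$. A path that leaves $J$ and later reaches $b$ satisfies $\sigma_y<\tau_b$ for some $y$ below $J$. Countably many such $y$ suffice. Since $X_{\sigma_y}$ is not linked to $b$, these paths contribute nothing to $\E_x[e^{-q\tau_b-A_{\tau_b}};\tau_b<\infty]$. So $J$ is admissible.

(ii) The same argument applies on $\{\tau_b<\sigma_c\}$, and $J\cap(c,\infty)$ is admissible by Proposition \ref{local}.

(iii) Let $T_0=0$, and let $T_{n+1}$ be the first time after $T_n$ at which $X$ leaves the cell of $X_{T_n}$. Suppose that $X$ is alive at $T_{n+1}$ and that $A_{T_{n+1}}<\infty$. Then a.s.\ $X_{T_{n+1}}$ is not in the same cell, since from every point of an admissible interval the exit time is positive. It is not in a higher cell, since the starting point is not linked to the upper end of its cell. So it is in a lower cell.

Suppose that $T_n\uparrow T\le t$. Then $X_{T_n}\downarrow X_T$ through distinct cells, so $X_T$ is linked to no higher point. By (i), $A_0\circ\theta_T=\infty$ a.s., and hence $A_t=\infty$. \qed

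\subsection{Proof of Corollary \ref{levy}}
By \cite[Propositions 3.2 and 3.3]{NP}, the mixture of the local times with respect to a Radon measure on $\R$ is a finite co-natural additive functional. Write $\nu$ as a locally finite sum of measures with compact support in $I$. Then $A$ is an additive functional that is finite on each $D_b$, so $I$ is admissible. Its atoms are $\nu(\{X_t\})/\mathbf d$ in the bounded variation case, and there are none otherwise. Hence $K(dt)=\int dL^y_t\,\T(\nu)(dy)$.

Formulas \eqref{classical} and \eqref{attain} give $U(x,dy)=\Wq(x-y)dy$, so $m$ is Lebesgue measure. By Proposition \ref{factor} and translation invariance, $\E_x\int_{D_b}e^{-qt}dL^y_t$ is, for $x<y\le b$, a constant multiple of $h(x)\Wq(b-y)/h(b)$. The occupation formula shows that the constant is one. Fubini's theorem and \eqref{attain} give the stated form of $V$.

(i) By Theorem \ref{up}(ii), $\kappa_A>0$ if and only if $\Wq(x-y)h(y)$ is $\T(\nu)$-integrable near $c$. As $y\downarrow c$, this function is comparable to $\gamma(y)$. For $c=-\infty$ this follows from the limit of $e^{-\Phi(q)z}\Wq(z)$, and from the fact that $\Wq(z+s)/\Wq(z)$ is non-increasing in $z>0$ for $s>0$, by \eqref{W}.

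It remains to replace $\T(\nu)$ by $\nu$ in the bounded variation case. There $\gamma$ is bounded below near $c$. So convergence of either integral leaves only finitely many atoms of $\nu$ of mass greater than one near $c$. Off those atoms the two measures are comparable.

(ii) The identity follows by letting $b\uparrow r$, since $\tau_b\uparrow\tau_r$ a.s.\ and $h$ is continuous. As in (i), we may replace $\nu$ by $\T(\nu)$ in the test. From \eqref{volterra} we get
\[
u(b)\ge u(a)\int_{[a,b]}\Wq(b-y)\,\T(\nu)(dy).
\]
So $u(r-)<\infty$ implies that the integral converges.

Conversely, if it converges, choose $a<a'<r$ with $\int_{(a,r)}\Wq(r-y)\T(\nu)(dy)\le\frac12$. For $y\le a$ we have $\Wq(r-y)\le C\Wq(a'-y)$, where $C=\Wq(r-a)/\Wq(a'-a)$. Then \eqref{volterra} gives $u(b)\le\kappa_Ah(b)+Cu(a')+\frac12u(b)$ for $a'\le b<r$. So $u(r-)<\infty$. \qed

\subsection{Proof of Theorem \ref{sup}}
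Let $x\le s\le b$. By \eqref{reg}, $\p_x$-a.s.\ the set $\{t\in D_b:S_t\le s\}$ coincides with $D_s$ up to an end point. By \eqref{key}, the measures
\[
\frac1{h(x)}\E_x\int_{D_b}e^{-qt}1_{\{S_t\in ds,\,X_t\in dy\}}\,dA_t
\]
on $(x,b]\times I$ are therefore consistent. They define $N$, with the stated values.

The functional $\int_0^tf(s,X_v)dA_v$ is finite and has kernel $f(s,y)V(x,dy)$. So Theorem \ref{up} identifies $u_s(y)/u_s(s)$ with its upward exit expectation from $y$ to $s$. With a fixed normalization, $u_s(y)$ is Borel in $s$ and right-continuous in $y$, hence jointly Borel.

Let $\phi^*(x,b)$ be the expectation in the theorem. Suppose that at time $t$ we have $S_t=s$ and $X_t=y$. The supremum then stays at $s$ until $X$ reaches $s$. So the conditional expectation of the remaining weight is $\phi^*(s,b)u_s(y)/u_s(s)$. Apply the second identity of \eqref{duhamel} to $\int f(S_t,X_t)dA_t$, and use \eqref{proj}:
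\[
\frac{h(x)}{h(b)}-\phi^*(x,b)=h(x)\int_{(x,b]\times I}f(s,y)\frac{u_s(y)}{u_s(s)}\phi^*(s,b)\,N(ds,dy).
\]
Thus $\chi(x)=\phi^*(x,b)h(b)/h(x)$ satisfies
\[
\chi(x)=1-\int_{(x,b]}\chi(s)\,\Lambda(ds).
\]
The function $\chi$ is positive and non-decreasing, so $\Lambda((x,b])<\infty$. For a finite measure $\Lambda$, the unique bounded solution of this equation is the product integral in the statement; see \cite{GJ}.

In the L\'evy case, $N(ds,dy)=d_s[\Wq(s-y)/\Wq(s-c)]\,dy$, including the jump at $s=y$. So $\Lambda$ has density
\[
\Wq(0)f(s,s)+\int_c^sf(s,y)\frac{u_s(y)}{u_s(s)}\Big(W^{(q)\prime}(s-y)-\frac{W^{(q)\prime}(s-c)}{\Wq(s-c)}\Wq(s-y)\Big)dy .
\]
By \eqref{volterra}, $\int_c^s\Wq(s-y)f(s,y)u_s(y)dy=u_s(s)-\Wq(s-c)$. Combining this with $h(x)/h(b)=\exp(-\int_x^bh'/h)$ gives \eqref{CRform}. \qed

\appendix
\section{Some properties of additive functionals and their kernels}
\subsection{Proof of Proposition \ref{struct}}
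The argument is a variant of Khas'minskii's lemma. Fix $a\le b$ in $I$ and put $\delta=\phi(a,b)>0$. Then $\phi(y,b)\ge\delta$ for all $y\in[a,b]$. Choose $p$ with $e^{-p}\le\delta/2$, and let $\rho=\inf\{t\ge0:A_t\ge p\}$. Then
\[
\p_y(\tau_b<\rho\wedge\zeta)\ge\phi(y,b)-e^{-p}\ge\delta/2,\qquad y\in[a,b].
\]
Define
\[
\eta_0=\tau_a,\qquad\eta_n'=\eta_n+\rho\circ\theta_{\eta_n},\qquad\eta_{n+1}=\eta_n'+\tau_a\circ\theta_{\eta_n'}.
\]
On the event $F_n=\{\eta_n\le\tau_b,\ \eta_n<\zeta\}$ we have $X_{\eta_n}\in[a,b]$. So the strong Markov property gives $\p_x(F_n)\le(1-\delta/2)^n$.

Let $a$ run through a sequence decreasing to $\ell$, or take $a=\ell$ if $\ell\in I$. Given $t\in D_b$, we have $X\ge a$ on $[0,t]$ for one of these values. For that value, $\eta_0=0$, and $\eta_{n+1}=\eta_n'$ whenever $\eta_n'\le t$. So finitely many intervals $(\eta_n,\eta_n']$ cover $(0,t]$.

On $[\eta_n,\eta_n')$, the function $s\mapsto A_{s-\eta_n}\circ\theta_{\eta_n}$ is right-continuous, non-decreasing and less than $p$, and it starts from zero. By additivity, its increment over $(s,s']\subset(\eta_n,\eta_n']$ is $A_{s'-s}\circ\theta_s$. It therefore defines a measure of mass at most $p$ on the open interval, together with a possibly infinite atom at $\eta_n'$. Adding these measures gives $A(dt)$.

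The mass $K((s,t])$ is the limit of $\sum_i(1-e^{-A((t_{i-1},t_i])})$ along the dyadic partitions of $(s,t]$. Hence $K$ is adapted and commutes with the shifts.

Finally, for any $a$, we have $X<a$ before $\eta_0$ and on each $[\eta_n',\eta_{n+1})$, within $D_b$. Also $K([\eta_n,\eta_n']\cap D_b)\le(p+2)1_{F_n}$. So the expectation in the statement is at most $2(p+2)/\delta$. \qed

\subsection{Proof of Proposition \ref{local}}
Primes refer to the interval $(c,r)$. Let $c<x<b<r$, and put $\eta=\sigma_c+\tau_x\circ\theta_{\sigma_c}$. Then
\[
\phi(x,b)=\phi'(x,b)+\E_x\big[e^{-q\eta-A_\eta};\eta<\tau_b\wedge\zeta\big]\phi(x,b).
\]
If $\phi'(x,b)=0$, this forces $\eta<\tau_b\wedge\zeta$ a.s. By iteration, $X$ crosses $[c,x]$ infinitely often before $\tau_b$. Since paths are c\`adl\`ag before death, $\tau_b=\infty$ a.s. This contradicts (H2), so $(c,r)$ is admissible.

Now let $c<z<x$ and $B\subset(z,x]$. Splitting at $\sigma_c$ gives
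\[
G_x(z,B)=G_x'(z,B)+\E_z\big[e^{-q\sigma_c}G_x(X_{\sigma_c},B);\sigma_c<\tau_x\wedge\zeta\big].
\]
By \eqref{attain}, $G_x(y,B)=h(y)V(x,B)/h(x)$ for all $y\le z$. Hence
\[
G'_x(z,B)=\frac{V(x,B)}{h(x)}\Big(h(z)-\E_z\big[e^{-q\sigma_c}h(X_{\sigma_c});\sigma_c<\tau_x\wedge\zeta\big]\Big)=V(x,B)\,\E_z\big[e^{-q\tau_x};\tau_x<\sigma_c\big].
\]
By \eqref{attain} for $(c,r)$, this means that $V'(x,B)=V(x,B)$. \qed

\subsection{Proof of Proposition \ref{factor}}
By Proposition \ref{local} we may assume that $I$ is open. Put $k=1-e^{-f_A}$, so that $K(\{t\})=k(X_t)$. By \eqref{attain}, $V(z,\{z\})=k(z)$.

Fix $x<b$ in $I$. For $\ell<y<x$, define
\[
g(y)=\frac1{h(b)}\E_x\big[e^{-q\sigma_y}h(X_{\sigma_y});\sigma_y<\tau_b\wedge\zeta\big]=\frac{h(x)}{h(b)}-\frac{W(x,y)}{W(b,y)} .
\]
This function is non-decreasing. Let $B$ be a Borel set with compact closure in $I$.

Suppose first that $B\subset(\ell,y]$. Nothing is accumulated on $B$ before $\sigma_y$, so
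\[
G_b(x,B)=\E_x\big[e^{-q\sigma_y}\big(k1_B+G_b(\cdot,B)\big)(X_{\sigma_y});\sigma_y<\tau_b\wedge\zeta\big].
\]
For $z\le y$, identity \eqref{key} and the bound $V(z,B)\ge k(z)1_B(z)$ give
\[
k(z)1_B(z)+G_b(z,B)\le\frac{h(z)}{h(b)}V(b,B),
\]
with equality when $B=\{y\}$. Hence $G_b(x,B)\le g(y)V(b,B)$, with equality when $B=\{y\}$.

Suppose next that $B\subset(y,x)$. Count only what is accumulated after $\sigma_y$. By \eqref{attain}, this gives $G_b(x,B)\ge g(y)V(b,B)$.

It follows that on $(\ell,x)$ the measure $G_b(x,\cdot)$ has a density with respect to $V(b,\cdot)$. This density lies between $g(y-)$ and $g(y+)$ almost everywhere, and it equals $g(y)$ at atoms. Since $g$ has countably many discontinuities, the density is $g$. By \eqref{key},
\[
V(x,dy)=\frac{W(x,y)}{W(b,y)}V(b,dy)\qquad\text{on }(\ell,x).
\]
So $\mu(dy)=V(b,dy)/W(b,y)$, on $(\ell,b)$, does not depend on $b$. This defines $\mu$ and proves the formula for $y<x$. Uniqueness is clear. The measure $\mu$ is Radon because, by \eqref{W} and our normalization, $W(b,\cdot)$ is bounded below on compact subsets of $(\ell,b)$.

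It remains to treat the diagonal. For $x>y$, identity \eqref{key} gives
\[
W(x,y)\mu(\{y\})=V(x,\{y\})=\frac{h(x)}{h(y)}\big(V(y,\{y\})+G_x(y,\{y\})\big).
\]
As $x\downarrow y$, \eqref{reg} gives $h(x)\to h(y)$ and $G_x(y,\{y\})\to0$. Hence $V(y,\{y\})=W(y,y)\mu(\{y\})$. \qed

\end{document}
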